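# Optimal dimension-free stability of the volume inequalities for isotropic measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the two simplex inequalities of Ball, Barthe and Lutwak–Yang–Zhang by an explicit exponential factor involving the third moments of the measure. We then show that both inequalities are linearly stable, with constants independent of the dimension. The best previous estimate had exponent $1/4$ and constant $n^{70n}$. We also obtain the optimal stability exponents, with absolute constants, for the inner and outer volume ratios and for the reverse isoperimetric inequality.

## 1. Introduction

Throughout, $n\ge2$ and $N=n+1$. The letters $c,C$ denote positive absolute constants, which may change from line to line. **They never depend on $n$.**

A Borel measure $Z$ on $S^{n-1}$ is *centered and isotropic* if $\int u\,dZ=0$ and $\int u\otimes u\,dZ=I$. Put $Z_\infty=\operatorname{conv}(\operatorname{supp}Z)$, and let $Z_\infty^*$ be its polar. Let $\Delta$ be a regular simplex inscribed in $S^{n-1}$ and let $T=\Delta^*$. Lutwak, Yang and Zhang [8] proved that
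$$
|Z_\infty^*|\le |T|=\frac{n^{n/2}N^{N/2}}{n!},\qquad |Z_\infty|\ge|\Delta|=\frac{n^{-n/2}N^{N/2}}{n!},
\tag{1}
$$
with equality only when $Z_\infty$ is a regular simplex. The discrete case is due to Ball [2] and Barthe [3]. Define the deficits
$$
\delta_1=\log\frac{|T|}{|Z_\infty^*|},\qquad \delta_2=\log\frac{|Z_\infty|}{|\Delta|}.
$$

A convex body $K$ is in *John position* if its maximal inscribed ellipsoid is the unit ball. It is in *Löwner position* if its minimal circumscribed ellipsoid is the unit ball. We use the following notation.

- $\mathcal I(K)=|\partial K|^n/|K|^{n-1}$ is the isoperimetric ratio.
- $d_{BM}(K)$ is the least $\lambda$ such that $S\subset K\subset x+\lambda S$ for some simplex $S$ and vector $x$. We put $\eta(K)=1-1/d_{BM}(K)\in[0,1)$.
- $d_{\rm vol}(K)$ is the infimum of $|K\triangle S|/|K|$ over simplices $S$ with $|S|=|K|$.
- $d_H(Z)$ is the least Hausdorff distance between $\operatorname{supp}Z$ and the vertex set of a regular simplex inscribed in $S^{n-1}$.

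### Previous results

To my knowledge, the best previous results are those of Böröczky and Hug [4]. For $n\ge3$ they proved
$$
d_H(Z)\le n^{70n}\,\delta_1^{1/4}.
$$
For $K$ in John position and $\varepsilon=\log(\mathcal I(T)/\mathcal I(K))$, they proved
$$
d_{\rm vol}(K)^4\le n^{250n}\varepsilon,\qquad (\log d_{BM}(K))^{\max\{4,n\}}\le n^{250n}\varepsilon,
$$
with the distances truncated at $1$. They obtained linear estimates in the plane. They also observed that the last two exponents cannot be smaller than $1$ and $n-1$, respectively.

Böröczky, Fodor and Hug [5] proved analogues for the mean width and the $\ell$-norm, in which $d_H(Z)$ is bounded with exponent $1/4$ and constant $n^{28n}$. I know of no earlier stability estimate in general dimension for the second inequality in (1). Dimension-free stability of the simplex has recently been proved for other functionals, notably the Minkowski asymmetry; see [6].

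### New results

**Theorem 1.** *Let $Z$ be centered and isotropic, and let $J=\iint(u\cdot v)^3\,dZ(u)\,dZ(v)$. Then $0\le J\le n-1$, and $J=n-1$ exactly when $Z_\infty$ is a regular simplex. Moreover,*
$$
|Z_\infty^*|\le e^{-10^{-8}(n-1-J)}\,|T|,\qquad |Z_\infty|\ge e^{(n-1-J)/40}\,|\Delta|.
$$

This contains (1) and its equality cases. The numerical constants have not been optimized.

**Theorem 2.** *Every centered isotropic measure satisfies $d_H(Z)\le C\min\{\delta_1,\delta_2\}$.*

**Theorem 3.** *Let $K$ be in John position. Put $\delta=\log(|T|/|K|)$ and $\varepsilon=\log(\mathcal I(T)/\mathcal I(K))$, so that $0\le\delta\le\varepsilon$.*

*(a) We have $d_{\rm vol}(K)\le C\delta$. If $\delta\le c$, some simplex $S\supset K$ has $|S|\le(1+C\delta)|K|$.*

*(b) We have $\eta(K)^n\le C\delta$ and $\eta(K)^{n-1}\le C\varepsilon$.*

*(c) If $K=Z_\infty^*$ for a centered isotropic $Z$, then $\eta(K)\le C\delta$.*

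**Theorem 4.** *Let $K$ be in Löwner position, for example $K=Z_\infty$, and put $\delta=\log(|K|/|\Delta|)$. Then $\eta(K)\le C\delta$ and $d_{\rm vol}(K)\le C\delta$. If $\delta\le c$, some simplex $S\subset K$ has $|K|\le(1+C\delta)|S|$.*

The exponents in Theorems 2–4 are optimal in every dimension (Section 8).

We use Ball's lifting and Barthe's transport maps, as in [8]. The idea of retaining the defect in the Ball–Barthe determinant inequality comes from [4]. The main new ingredients are a dimension-free bound for that defect (Lemma 5), an approximating simplex built from barycenters of clusters (Section 4), and a probabilistic argument that controls support points carrying arbitrarily little mass (Section 6).

## 2. Preliminaries

We use the following standard results.

**(J) John's theorem** (see [2, 5]). A convex body containing the unit ball is in John position if and only if its contact points with $S^{n-1}$ support a centered isotropic measure. The same criterion characterizes Löwner position for bodies contained in the unit ball.

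**(BL) The geometric Brascamp–Lieb inequality** [1, 3]. If unit vectors $w_i$ and weights $c_i>0$ satisfy $\sum c_iw_i\otimes w_i=I$, then for integrable $f_i\ge0$ on $\mathbb R$,
$$\int\prod_i f_i(y\cdot w_i)^{c_i}\,dy\le\prod_i\Big(\int f_i\Big)^{c_i}.$$

**(LC) Log-concavity** (see [7, §5]). Marginals of log-concave densities are log-concave. If a real random variable $\xi$ has a log-concave density and standard deviation $s$, then its density is at most $1/s$, and $\mathbb P(\xi\le\mathbb E\xi)\ge1/e$. In particular, a closed halfspace containing the centroid of a convex body contains at least $1/e$ of its volume (Grünbaum's inequality).

We also use the data processing inequality for relative entropy, and the fact that Gaussians maximize entropy for a given covariance.

### The lifting

For $u\in\mathbb R^n$ put
$$s(u)=\big(-\sqrt{n/N}\,u,\ 1/\sqrt N\big)\in\mathbb R^N,\qquad a=\sqrt N\,e_N.$$
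Then $s$ is a similarity onto the hyperplane $\{w:a\cdot w=1\}$, and $s(u)\cdot s(v)=(n\,u\cdot v+1)/N$. Vertex sets of inscribed regular simplices correspond to orthonormal bases in this hyperplane.

Let $\nu$ be the image of $\frac NnZ$ under $s$. It is carried by unit vectors, has mass $N$, and satisfies
$$\int w\otimes w\,d\nu=I,\qquad \int w\,d\nu=a.$$
Define
$$
D=\frac12\iint(w\cdot w')^2|w-w'|^2\,d\nu\,d\nu=N-\iint(w\cdot w')^3\,d\nu\,d\nu .
$$
Expanding the cube shows that the last integral is $(nJ+3n+1)/N$. Hence
$$
D=\frac nN\,(n-1-J).\tag{2}
$$
Clearly $D\ge0$. Equality holds exactly when distinct support points are orthogonal, that is, when $\operatorname{supp}\nu$ is an orthonormal basis. Also $J=\|\int u^{\otimes3}dZ\|^2\ge0$. This proves the assertions about $J$ in Theorem 1.

For a convex body $K\subset\mathbb R^n$ define the cones
$$\Gamma_1(K)=\{r(x,\sqrt n):r\ge0,\ x\in K\},\qquad\Gamma_2(K)=\{r\,s(x):r\ge0,\ x\in K\}.$$
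We have $(x,\sqrt n)\cdot s(u)=\sqrt{n/N}\,(1-x\cdot u)$. So if $0\in\operatorname{int}K$, then
$$\Gamma_1(K^*)=\{y:y\cdot s(u)\ge0\text{ for all }u\in K\}.$$
Moreover,
$$
\int_{\Gamma_1(K)}e^{-a\cdot y}dy=\frac{|K|}{|T|},\qquad\int_{\Gamma_2(K)}e^{-a\cdot y}dy=\frac{|K|}{|\Delta|}.\tag{3}
$$
Indeed, both integrals are proportional to $|K|$ by Fubini's theorem. They equal $1$ for $T$ and $\Delta$ respectively, since the cone is then generated by an orthonormal basis with sum $a$.

## 3. Proof of Theorem 1

By Carathéodory's theorem, some finitely supported measure on $\operatorname{supp}Z$ has the same moments as $Z$ up to order three. Passing to it preserves $J$ and does not increase either deficit. So in this section we assume that $\nu$ has masses $c_i>0$ at finitely many distinct points $w_i$. Put $\omega_{ij}=c_ic_j(w_i\cdot w_j)^2$. Then
$$
\sum_j\omega_{ij}=c_i,\qquad\sum_{i,j}\omega_{ij}|w_i-w_j|^2=2D.\tag{4}
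$$

Let $\kappa(x)=x-1-\log x$. We use the elementary bound
$$\kappa(e^z)\ge \frac{z^2}{2+|z|},\tag{5}$$
whose right side increases with $|z|$.

### 3.1. The determinant inequality

**Lemma 5.** *Suppose $g:(0,\infty)\to\mathbb R$ satisfies $(g(t)-g(t'))^2\le\kappa(t/t')$ for all $t,t'>0$. Then for all $t_i>0$,*
$$
\log\det\Big(\sum_ic_it_i\,w_i\otimes w_i\Big)-\sum_ic_i\log t_i\ \ge\ \frac12\sum_{i,j}\omega_{ij}\big(g(t_i)-g(t_j)\big)^2.
$$

*Proof.* Let $A$ be the matrix on the left, with orthonormal eigenvectors $f_k$ and eigenvalues $\lambda_k>0$. The numbers $p_{ik}=c_i(w_i\cdot f_k)^2$ satisfy
$$\sum_ip_{ik}=1,\qquad\sum_kp_{ik}=c_i,\qquad\sum_ip_{ik}t_i=\lambda_k.$$
Therefore the left side equals $\sum_{i,k}p_{ik}\,\kappa(t_i/\lambda_k)$. Put $H=\sum_i c_ig(t_i)\,w_i\otimes w_i$. Using the Hilbert–Schmidt inner product, this sum is at least
$$
\begin{aligned}
\sum_{i,k}p_{ik}\big(g(t_i)-g(\lambda_k)\big)^2&=\sum_ic_ig(t_i)^2-2\langle H,g(A)\rangle+\|g(A)\|_{HS}^2\\
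&\ge\sum_ic_ig(t_i)^2-\|H\|_{HS}^2.
\end{aligned}
$$
Since $\|H\|_{HS}^2=\sum_{i,j}\omega_{ij}g(t_i)g(t_j)$, the claim follows from (4). ∎

### 3.2. The transport maps

Let $\gamma$ and $\Phi$ be the standard normal density and distribution function, and let $\gamma_N$ be the standard normal density on $\mathbb R^N$. Put $\psi=-\log(1-\Phi):\mathbb R\to(0,\infty)$ and $\varphi=\psi^{-1}$. Then
$$e^{-\psi(x)}\psi'(x)=\gamma(x),\qquad \gamma(\varphi(t))\,\varphi'(t)=e^{-t}.$$
For $f\in\{\psi,\varphi\}$ define
$$
\Theta_f(y)=\sum_ic_if(y\cdot w_i)w_i,\qquad G_f(y)=\log\det d\Theta_f(y)-\sum_ic_i\log f'(y\cdot w_i).
$$
The domain is $\mathbb R^N$ for $\psi$ and $\operatorname{int}\Gamma_1(Z_\infty^*)$ for $\varphi$. Both domains are convex, and $d\Theta_f=\sum c_if'(y\cdot w_i)\,w_i\otimes w_i$ is positive definite. Hence $\Theta_f$ is injective.

The Mills ratio
$$M(x)=\frac{1-\Phi(x)}{\gamma(x)}=\int_0^\infty e^{-xr-r^2/2}\,dr$$
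is a decreasing, log-convex bijection from $\mathbb R$ onto $(0,\infty)$, and $M'(x)=xM(x)-1$. We have $\psi'=1/M$ and $\varphi'=M\circ\varphi$. Both are monotone bijections onto $(0,\infty)$.

For $x\le1$, since $M(1)<2/3$,
$$(\log\psi')'(x)=-\frac{M'(x)}{M(x)}\ge\frac1{M(1)}-1\ge\frac12.$$
For $0<t\le16$ we have $\varphi(t)\le6$, because $\psi(6)\ge18$. Hence
$$
-(\log\varphi')'(t)=-M'(\varphi(t))\ge-M'(6)\ge\int_0^\infty r\Big(1-\frac{r^2}2\Big)e^{-6r}dr=\frac{11}{432}>\frac1{40}.
$$
Let $\chi(x)=\max\{-1,\min\{x,1\}\}$ and $\zeta(t)=\min\{t,16\}$. These derivative bounds and (5) give
$$
\kappa\Big(\frac{\psi'(x)}{\psi'(x')}\Big)\ge\frac{(\chi(x)-\chi(x'))^2}{12},\qquad
\kappa\Big(\frac{\varphi'(t)}{\varphi'(t')}\Big)\ge\frac{(\zeta(t)-\zeta(t'))^2}{3840}.
$$
Applying Lemma 5 with $g=\chi\circ(\psi')^{-1}/\sqrt{12}$ and with $g=\zeta\circ(\varphi')^{-1}/\sqrt{3840}$, we obtain
$$
G_\psi(y)\ge\frac1{24}\sum_{i,j}\omega_{ij}\big(\chi(y\cdot w_i)-\chi(y\cdot w_j)\big)^2,\tag{6}
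$$
$$
G_\varphi(y)\ge\frac1{7680}\sum_{i,j}\omega_{ij}\big(\zeta(y\cdot w_i)-\zeta(y\cdot w_j)\big)^2.\tag{7}
$$

### 3.3. The bound for $Z_\infty$

The map $\Theta_\psi$ takes values in $\Gamma_2(Z_\infty)$, and $a\cdot\Theta_\psi(y)=\sum c_i\psi(y\cdot w_i)$. Let $Y$ be a standard Gaussian vector. By (3),
$$
e^{\delta_2}\ge\int e^{-a\cdot\Theta_\psi}\det d\Theta_\psi\,dy=\int e^{G_\psi(y)}\prod_i\gamma(y\cdot w_i)^{c_i}dy=\mathbb E\,e^{G_\psi(Y)}.
$$
Thus $\delta_2\ge\mathbb EG_\psi(Y)$ by Jensen's inequality.

For a unit vector $w$, Gaussian integration by parts gives $\mathbb E[\chi(Y\cdot w)Y]=(2\Phi(1)-1)w$. Since $(2\Phi(1)-1)^2>0.45$, Bessel's inequality yields
$$\mathbb E\big(\chi(Y\cdot w_i)-\chi(Y\cdot w_j)\big)^2\ge0.45\,|w_i-w_j|^2.$$
By (6), (4), (2) and $n/N\ge2/3$,
$$\delta_2\ge \frac{0.45}{12}D\ge\frac{n-1-J}{40}.$$

### 3.4. The bound for $Z_\infty^*$

Put $h(t)=e^{-t}\mathbf 1_{\{t>0\}}$. By (3), the function
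$$e^{\delta_1}\prod_ih(y\cdot w_i)^{c_i}=e^{\delta_1}e^{-a\cdot y}\,\mathbf 1_{\operatorname{int}\Gamma_1(Z_\infty^*)}(y)$$
is a log-concave probability density. Let $X$ have this density.

Isotropy and Cauchy–Schwarz give $|\sum c_i\theta_iw_i|^2\le\sum c_i\theta_i^2$ for all real $\theta_i$. Hence, on the open cone,
$$
e^{-a\cdot y}e^{G_\varphi(y)}=\det d\Theta_\varphi(y)\prod_i\gamma(\varphi(y\cdot w_i))^{c_i}\le\gamma_N(\Theta_\varphi(y))\det d\Theta_\varphi(y).
$$
Integrating and using Jensen's inequality, we get
$$\mathbb E\,G_\varphi(X)\le\delta_1.\tag{8}$$
To use (8), we need two facts about $X$.

*Few means are large.* Put $\mu_i=\mathbb E\,X\cdot w_i>0$. Applying (BL) to $f_i(t)=h(t/\mu_i)$ gives
$$e^{-\delta_1}\,\mathbb E\exp\Big(\sum_ic_i(1-\mu_i^{-1})\,X\cdot w_i\Big)\le\prod_i\mu_i^{c_i}.$$
Jensen's inequality yields $\sum c_i\kappa(\mu_i)\le\delta_1$. As $\kappa(2)>1/4$,
$$\sum_{i:\,\mu_i>2}c_i\le4\delta_1.\tag{9}$$

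*Few variances are small.* Let $E$ be the span of the eigenvectors of $\operatorname{Cov}X$ with eigenvalue less than $\lambda_0=1/(2\pi e^3)$, and let $k=\dim E$. We claim that
$$k\le\delta_1.\tag{10}$$
We may assume $k\ge1$. We bound the density of the orthogonal projection $P_EX$ by the argument Ball used for sections of the cube [1].

Put $\alpha_i=|P_{E^\perp}w_i|^2$. The unit vectors $P_{E^\perp}w_i/\sqrt{\alpha_i}$ with $\alpha_i>0$, with weights $c_i\alpha_i$, decompose the identity of $E^\perp$. Since $h\le1$, (BL) gives for $z\in E$
$$
\begin{aligned}
\int_{E^\perp}\prod_ih((z+x)\cdot w_i)^{c_i}dx&\le\prod_{\alpha_i>0}\Big(\int_{\mathbb R}h(z\cdot w_i+\sqrt{\alpha_i}\,t)^{1/\alpha_i}dt\Big)^{c_i\alpha_i}\\
&=\prod_{\alpha_i>0}\alpha_i^{c_i\alpha_i/2}\le1.
\end{aligned}
$$
So $P_EX$ has density at most $e^{\delta_1}$, which is also clear when $E=\mathbb R^N$. Its entropy is therefore at least $-\delta_1$. Its entropy is also at most $\frac k2\log(2\pi e\lambda_0)=-k$. This proves (10).

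*Conclusion.* Let $s_{ij}^2=\operatorname{Var}(X\cdot(w_i-w_j))$. Suppose $i\ne j$ and $\mu_i,\mu_j\le2$. By (LC), $|X\cdot(w_i-w_j)|\ge s_{ij}/4$ with probability at least $1/2$. By Markov's inequality, each of $X\cdot w_i$ and $X\cdot w_j$ exceeds $16$ with probability at most $1/8$. Thus
$$\mathbb E\big(\zeta(X\cdot w_i)-\zeta(X\cdot w_j)\big)^2\ge s_{ij}^2/64.$$
By (7) and (8),
$$\sum_{i,j:\ \mu_i,\mu_j\le2}\omega_{ij}s_{ij}^2\le64\cdot7680\,\delta_1 .$$
For these pairs we use
$$|w_i-w_j|^2\le2|P_Ew_i|^2+2|P_Ew_j|^2+s_{ij}^2/\lambda_0.$$
For the other pairs we use $|w_i-w_j|^2\le4$. Since $\sum c_i|P_Ew_i|^2=k$, (4), (9) and (10) give
$$2D\le\big(32+4+2\pi e^3\cdot64\cdot7680\big)\,\delta_1\le6.4\cdot10^7\,\delta_1.$$
By (2), $\delta_1\ge10^{-8}(n-1-J)$. This proves Theorem 1. ∎

## 4. An approximating simplex

From now on $Z$ is again an arbitrary centered isotropic measure, and $\Omega=\operatorname{supp}\nu$.

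**Lemma 6.** *If $D\le10^{-8}$, then $\Omega$ has a Borel partition into exactly $N$ sets $V_i$, with masses $m_i=\nu(V_i)>0$ and barycenters $b_i=m_i^{-1}\int_{V_i}w\,d\nu$, such that*
$$\sigma:=\sum_i\int_{V_i}|w-b_i|^2\,d\nu\le10^6D.$$

*Proof.* Put $d(w)=\int(w\cdot w')^2|w-w'|^2d\nu(w')$, so that $\int d\,d\nu=2D$. Call $w\in\Omega$ *good* if $d(w)\le10^{-5}$. The set $\Omega_0$ of the other points has $\nu(\Omega_0)\le2\cdot10^5D\le0.002$.

For every unit vector $w$, the measure $(w\cdot w')^2d\nu(w')$ is a probability measure dominated by $\nu$. By Markov's inequality, the ball of radius $0.1$ about a good point has $\nu$-measure at least $0.999$.

It follows that any two good points satisfy $|w-w'|\le0.2$ or $|w\cdot w'|\le0.2$. Otherwise the ball about $w'$ would contribute at least $0.999\cdot10^{-4}$ to $d(w)$. In the second case $|w-w'|>1$. So the good points split into finitely many closed classes $G_1,\dots,G_k$, of diameter at most $0.2$ and at mutual distances greater than $1$. Their masses satisfy $g_i:=\nu(G_i)\ge0.999-\nu(\Omega_0)\ge1/2$.

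Put $\ell_i=\int_{G_i}\int_{\Omega\setminus G_i}(w\cdot w')^2\,d\nu\,d\nu$. Then $\sum\ell_i\le2D+\nu(\Omega_0)$. Isotropy gives $g_i\le g_i^2+\ell_i$, so $1-g_i\le2\ell_i$. Hence
$$k-N\le\sum_i(1-g_i)\le4D+2\nu(\Omega_0)<1,$$
and $k\le N$.

Let $b_i'$ be the barycenter of $G_i$. Within a class we have $(w\cdot w')^2\ge1/2$, so
$$\sum_i\int_{G_i}|w-b_i'|^2d\nu=\sum_i\frac1{2g_i}\iint_{G_i\times G_i}|w-w'|^2\,d\nu\,d\nu\le4D.$$
Take $V_1=G_1\cup\Omega_0$ and $V_i=G_i$ for $i>1$. Barycenters minimize mean square distance, so $\sigma\le4D+4\nu(\Omega_0)\le10^6D<1$.

Finally,
$$
\sum_im_i\,b_i\otimes b_i=I-Q,\qquad Q=\sum_i\int_{V_i}(w-b_i)\otimes(w-b_i)\,d\nu.\tag{11}
$$
The matrix $Q$ is positive semidefinite with trace $\sigma<1$. So $I-Q$ is invertible, which forces $k\ge N$. ∎

Note that $|b_i|\le1$, $a\cdot b_i=1$ and $\sum m_ib_i=a$. Write $b_i=s(p_i)$. Then $p_i\in Z_\infty$ and $\sum m_ip_i=0$, and the $p_i$ are affinely independent by (11). We thus obtain simplices
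$$S_{\rm in}=\operatorname{conv}\{p_1,\dots,p_N\}\subset Z_\infty,\qquad S_{\rm out}=S_{\rm in}^*\supset Z_\infty^*.$$
Let $B$ and $L$ be the matrices with columns $b_i$ and $m_ib_i$ respectively. With $\mathbf 1=(1,\dots,1)$ we have $L\mathbf 1=a$. Below, $\|\cdot\|$ is the operator norm.

**Proposition 7.** *If $\min\{\delta_1,\delta_2\}\le c$, then Lemma 6 applies and $\sigma\le C\min\{\delta_1,\delta_2\}$. Moreover:*

*(i) $\sum_i|m_i-1|\le2\sigma$.*

*(ii) $|S_{\rm in}|\ge(1-\sigma)|\Delta|$ and $|S_{\rm out}|\le|T|/(1-\sigma)$.*

*(iii) Some orthogonal matrix $U$ satisfies $\|L-U\|\le C\sigma$ and $\|B-U\|\le C\sigma$.*

*(iv) Some inscribed regular simplex has vertices $v_i$ with $|p_i-v_i|\le C\sigma$ for all $i$.*

*Proof.* The first assertion follows from Theorem 1 and (2).

Let $W$ have columns $\sqrt{m_i}\,b_i$. By (11), $W=(I-Q)^{1/2}U_0$ with $U_0$ orthogonal. The diagonal of $W^{\mathsf T}W=I-U_0^{\mathsf T}QU_0$ shows that
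$$m_i\ge m_i|b_i|^2=1-q_i,\qquad\text{where } q_i\ge0,\quad\sum_i q_i=\sigma.$$
Together with $\sum m_i=N$, this gives (i) and $1-\sigma\le\prod m_i\le1$.

Also $(\det W)^2=\det(I-Q)\ge1-\sigma$. Hence $|\det B|\ge1-\sigma$ and $|\det L|\ge1-\sigma$. The cone $\Gamma_2(S_{\rm in})$ is generated by the $b_i$, and $\Gamma_1(S_{\rm out})=\{y:L^{\mathsf T}y\ge0\}$. So (3) gives
$$|S_{\rm in}|=|\det B|\,|\Delta|,\qquad|S_{\rm out}|=|T|/|\det L|,$$
which proves (ii).

We have $\|W\|\le1$ and $\|W-U_0\|\le\sigma$. By (i), both $L$ and $B$ are within $C\sigma$ of $U_0$. The vectors $U_0\mathbf 1$ and $a=L\mathbf 1$ have length $\sqrt N$ and are at distance at most $C\sigma\sqrt N$. So a rotation $O$ in a two-dimensional plane maps $U_0\mathbf 1$ to $a$ and has $\|O-I\|\le C\sigma$. Then $U=OU_0$ satisfies (iii).

Since $U^{\mathsf T}a=\mathbf 1$, the columns of $U$ form an orthonormal basis in the hyperplane $a\cdot w=1$. They are therefore the points $s(v_i)$ for an inscribed regular simplex. Now (iv) follows from (iii). ∎

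The distances $d_H$, $d_{\rm vol}$ and $\eta$ are all at most $2$. So in proving Theorems 2–4 we may, and do, assume that the relevant deficit is below a small absolute constant.

We also note that if $K$ and a simplex are nested, and the ratio of their volumes is $1+\tau$, then $d_{\rm vol}(K)\le2\tau$. To see this, rescale the simplex about one of its points so that it has volume $|K|$.

## 5. Proof of Theorem 4

By (J), choose a centered isotropic $Z$ with $Z_\infty\subset K$. Then $\delta_2\le\delta$. By Proposition 7, the simplex $S=S_{\rm in}\subset K$ satisfies
$$|K|/|S|\le e^\delta/(1-\sigma)\le1+C\delta.$$
It remains to bound $\eta(K)$.

Let $\lambda_1,\dots,\lambda_N$ be the barycentric coordinates with respect to $p_1,\dots,p_N$. Put $\beta_j=-\min_K\lambda_j\ge0$. If $\beta_j>0$, consider the pyramid over the facet $S\cap\{\lambda_j=0\}$ whose apex is a point of $K$ attaining this minimum. It lies in $K$ and has volume $\beta_j|S|$.

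An interior point of this pyramid has, for some $t\in(0,1)$, coordinates $\lambda_j=-t\beta_j$ and $\lambda_k>-t\beta_k$ for all $k\ne j$. Thus $j$ is the unique maximizer of $-\lambda_k/\beta_k$ among the indices with $\beta_k>0$. So these pyramids and $S$ have pairwise disjoint interiors, and
$$\beta:=\sum_j\beta_j\le|K|/|S|-1\le C\delta.$$
The body $K$ lies in $\{\lambda_j\ge-\beta_j\text{ for all }j\}$, which is a translate of $(1+\beta)S$. Hence $d_{BM}(K)\le1+C\delta$. ∎

We record a consequence for Theorem 2. Take $K=Z_\infty$ with the given measure $Z$, so that $\delta=\delta_2$. Let $u\in\operatorname{supp}Z$ have barycentric coordinate vector $\lambda$, with largest entry $\lambda_i$. Since $B\lambda=s(u)$ is a unit vector, Proposition 7(iii) gives
$$1-C\sigma\le|\lambda|^2\le\lambda_i(1+\beta)+\beta^2.$$
So $\lambda_i\ge1-C\delta_2$. As $\sum_j|\lambda_j|\le1+2\beta$, we get $|u-p_i|\le2\sum_{j\ne i}|\lambda_j|\le C\delta_2$. Therefore
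$$
\min_i|u-v_i|\le C\delta_2\qquad\text{for all }u\in\operatorname{supp}Z.\tag{12}
$$

## 6. Proofs of Theorem 2 and Theorem 3(c)

In this section $Y=(Y_1,\dots,Y_N)$ has independent exponential coordinates of mean $1$.

**Lemma 8.** *Let $x\in\mathbb R^N$ be a unit vector and let $q\in[1/3,1]$. Suppose that $x_j\le q$ for all $j$ and that $q\sum_jx_j\le2/3$. Then $\mathbb P(x\cdot Y\le-1/6)\ge p_*:=e^{-39e}$.*

*Proof.* Put $\theta_j=1-5x_j/(6q)\ge1/6$ and $Y_j'=\theta_jY_j$. Then
$$\mathbb E\,x\cdot Y'=\sum_jx_j-\frac5{6q}\le-\frac16.$$
By (LC), $\mathbb P(x\cdot Y'\le-1/6)\ge1/e$. The relative entropy of $Y'$ with respect to $Y$ is
$$\sum_j\kappa(\theta_j)\le\sum_j\frac{(\theta_j-1)^2}{\theta_j}\le6\Big(\frac5{6q}\Big)^2<38.$$
Let $p=\mathbb P(x\cdot Y\le-1/6)$. The data processing inequality gives $e^{-1}\log(1/p)-\log2\le38$, so $p\ge p_*$. ∎

Assume $\delta_1\le c$ and use Proposition 7. For $w\in\Omega$ put $\xi(w)=L^{-1}w$. Then
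$$\big||\xi(w)|-1\big|\le C\sigma,\qquad\sum_jm_j\xi_j(w)=a\cdot w=1.\tag{13}$$
In particular $|\xi(w)|\le2$.

The substitution $Y=L^{\mathsf T}y$ maps $\Gamma_1(S_{\rm out})$ onto the positive orthant. It satisfies $a\cdot y=\sum Y_j$ and $w\cdot y=\xi(w)\cdot Y$. Thus (3) gives
$$
\mathbb P\big(\xi(w)\cdot Y<0\text{ for some }w\in\Omega\big)=1-\frac{|Z_\infty^*|}{|S_{\rm out}|}\le1-e^{-\delta_1}(1-\sigma)\le C\delta_1.\tag{14}
$$

The compact sets $\Omega_i=\{w\in\Omega:\xi_i(w)=\max_j\xi_j(w)\}$, $1\le i\le N$, cover $\Omega$. Put
$$r_i=\max_{w\in\Omega_i}|\xi(w)-\xi_i(w)e_i|,$$
with $r_i=0$ if $\Omega_i$ is empty.

**Lemma 9.** $\sum_ir_i\le C\delta_1$.

*Proof.* Fix $i$ with $r=r_i>0$, and let $w\in\Omega_i$ attain the maximum. Write $\xi(w)=\xi_ie_i+rx$, where $|x|=1$ and $x_i=0$. By (13), $\xi_i>0$. Put $\alpha=m_i\xi_i$. We check that $x$ satisfies the hypotheses of Lemma 8.

We have $w=\alpha b_i+rLx$, $|b_i|\le1$ and $\|L^{\mathsf T}L-I\|\le C\sigma$. Therefore
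$$1=\alpha^2|b_i|^2+2\xi_ir\,(Le_i\cdot Lx)+r^2|Lx|^2\le\alpha^2+r^2+C\sigma r.$$
By (13), $r\sum m_jx_j=1-\alpha$. With Proposition 7(i), this gives
$$\sum_jx_j\le\frac{1-\alpha}r+2\sigma\le\frac r{1+\alpha}+C\sigma.$$
Let $q=\max\{1/3,\max_jx_j\}$. If $q=1/3$, then $q\sum x_j\le1/3+C\sigma$. Otherwise $q\le\min\{1,\xi_i/r\}$, and since $\xi_i\le1+C\sigma$,
$$q\sum_jx_j\le\frac{\xi_i}{1+m_i\xi_i}+C\sigma\le\frac12+C\sigma.$$
In both cases Lemma 8 applies, because $\sigma$ is small.

Consider the event
$$A_i=\{Y_i<r_i/12\}\cap\{x\cdot Y\le-1/6\}.$$
On $A_i$ we have $\xi(w)\cdot Y<0$, since $\xi_i\le2$. Put $\pi_i=1-e^{-r_i/12}\ge r_i/24$. The two events defining $A_i$ are independent because $x_i=0$. So $p_*\pi_i\le\mathbb P(A_i)\le\pi_i$. Also $\mathbb P(A_i\cap A_j)\le\pi_i\pi_j$ for $i\ne j$.

Let $\Pi=\sum\pi_i$, which we may assume is positive, and let $R$ count the events $A_i$ that occur. By (14) and Cauchy–Schwarz,
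$$
C\delta_1\ge\mathbb P(R>0)\ge\frac{(\mathbb ER)^2}{\mathbb ER^2}\ge\frac{p_*^2\Pi^2}{\Pi+\Pi^2}=\frac{p_*^2\Pi}{1+\Pi}.
$$
For $\delta_1\le c$ this forces $\Pi\le C\delta_1$, and the lemma follows. ∎

For $w\in\Omega_i$ we have $\xi_i(w)>0$, so (13) and Lemma 9 give
$$|\xi(w)-e_i|\le C\delta_1.\tag{15}$$

**Proof of Theorem 2.** Put $\delta=\min\{\delta_1,\delta_2\}\le c$. Every $u\in\operatorname{supp}Z$ is within $C\delta$ of some $v_j$. If $\delta=\delta_2$, this is (12). If $\delta=\delta_1$, it follows from (15) and Proposition 7, because $s(u)=L\xi(s(u))$ and $Le_j=m_js(p_j)$.

Conversely, fix $i$. Since $p_i\in Z_\infty$, some $u\in\operatorname{supp}Z$ has $u\cdot v_i\ge p_i\cdot v_i>1/2$. This $u$ is within $C\delta<1/2$ of some $v_j$. As $v_j\cdot v_i<0$ for $j\ne i$, we must have $j=i$. ∎

**Proof of Theorem 3(c).** Here $\delta=\delta_1$. Intersecting the cones with the hyperplane $a\cdot y=1$ and applying $L^{\mathsf T}$ identifies $S_{\rm out}$ affinely with $\Sigma=\{z\ge0:\sum z_j=1\}$. The same map identifies $Z_\infty^*$ with
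$$\{z\in\Sigma:\xi(w)\cdot z\ge0\text{ for all }w\in\Omega\}.$$
Suppose $z\in\Sigma$ has $z_i\ge2r_i$ for all $i$. For $w\in\Omega_i$, (15) gives $\xi_i(w)\ge1/2$, and so $\xi(w)\cdot z\ge z_i/2-r_i|z|\ge0$. Hence $Z_\infty^*$ contains a translate of $(1-2\sum r_i)S_{\rm out}$. By Lemma 9, $\eta(Z_\infty^*)\le2\sum r_i\le C\delta_1$. ∎

## 7. Proof of Theorem 3(a) and (b)

Every convex body $K$ containing the unit ball satisfies $|\partial K|\le n|K|$, with equality for $T$. Hence $\mathcal I(K)\le n^n|K|$ and $\mathcal I(T)=n^n|T|$, which gives $\delta\le\varepsilon$.

By (J), choose $Z$ with $K\subset Z_\infty^*$. Then $0\le\delta_1\le\delta$. By Proposition 7, the simplex $S=S_{\rm out}\supset K$ satisfies
$$|S|/|K|\le e^\delta/(1-\sigma)\le1+C\delta.\tag{16}$$
This proves (a).

For (b), let $0<t<\eta(K)$ and let $g$ be the centroid of $S$. By the definition of $\eta$, the simplex $(1-t)S+tg$ is not contained in $K$. So there is a unit vector $\theta$ such that
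$$\max_{x\in K}\theta\cdot x<h:=\theta\cdot\big((1-t)z_1+tg\big),$$
where the vertices $z_1,\dots,z_N$ of $S$ are labelled so that $\theta\cdot z_1$ is maximal. Put $H^+=\{x:\theta\cdot x\ge h\}$ and $H^-=\{x:\theta\cdot x\le h\}$.

*Volume.* This step follows [5, §5]. The simplex $(1-t)z_1+tS\subset S$ has its centroid in $H^+$. Grünbaum's inequality gives $|S\setminus K|\ge t^n|S|/e$. By (16), $t^n\le C\delta$.

*Surface area.* Assume $\varepsilon\le c$. We have
$$|\partial K|^n=e^{-\varepsilon}n^n|T|\,\big(e^{-\delta}|T|\big)^{n-1}\ge\big(e^{-\varepsilon}n|T|\big)^n,$$
while $|\partial S|\le n|S|\le n|T|/(1-\sigma)$. Hence
$$|\partial S|-|\partial K|\le C\varepsilon\,|\partial S|.\tag{17}$$

Let $F_j$ be the facet opposite $z_j$, and label the $p_j$ so that its outer unit normal is $n_j=p_j/|p_j|$. The linear dependence among the $n_j$ is unique up to scale. Comparing $\sum|F_j|n_j=0$ with $\sum m_jp_j=0$ shows that $|F_j|$ is proportional to $m_j|p_j|$. For small $\sigma$, Proposition 7 therefore gives
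$$|F_j|\ge\frac{|\partial S|}{2N},\qquad n_j\cdot n_k\le\frac14\quad(j\ne k).$$
In particular $|n_j+n_k|<8/5$ for $j\neq k$, so at most one index $j$ has $\theta\cdot n_j>4/5$.

Put $d_k=\theta\cdot(z_1-z_k)\ge0$, so that $h=\theta\cdot z_1-\frac tN\sum_kd_k$. Let $j\ne1$ and $t'=tn/N$. At the centroid of $(1-t')z_1+t'F_j\subset F_j$, the function $x\mapsto\theta\cdot x$ takes the value
$$\theta\cdot z_1-\frac tN\sum_{k\ne j}d_k\ge h.$$
By Grünbaum's inequality and $(n/N)^{n-1}\ge1/e$,
$$|F_j\cap H^+|\ge e^{-2}t^{n-1}|F_j|\qquad(j\ne1).$$

By the divergence theorem on the cap $S\cap H^+$, its base has area $\sum_j(\theta\cdot n_j)|F_j\cap H^+|$. Surface area is monotone on convex bodies, and $K\subset S\cap H^-$. Hence
$$
\begin{aligned}
|\partial S|-|\partial K|&\ge|\partial S|-|\partial(S\cap H^-)|=\sum_j(1-\theta\cdot n_j)\,|F_j\cap H^+|\\
&\ge\frac{n-1}5\cdot\frac{t^{n-1}}{e^2}\cdot\frac{|\partial S|}{2N}\ \ge\ \frac{t^{n-1}}{30e^2}\,|\partial S|.
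\end{aligned}
$$
With (17), this gives $t^{n-1}\le C\varepsilon$. Letting $t\uparrow\eta(K)$ proves (b). ∎

## 8. Sharpness

**Theorem 1.** The measure with mass $1/2$ at each $\pm e_i$ has $J=0$, and both its deficits are at most $Cn$. So neither numerical coefficient can be replaced by one that tends to infinity with $n$.

**Theorem 2.** On $S^1$, put mass $1/3$ at each of the six angles $2\pi k/3\pm t$. This measure is centered and isotropic, and
$$
e^{-\delta_1}=\frac{\tan t+\tan(\pi/3-t)}{\sqrt3},\qquad e^{\delta_2}=\frac{\sin2t+\sin(2\pi/3-2t)}{\sqrt3/2}.
$$
So $\delta_1\sim\sqrt3\,t$ and $\delta_2\sim2\sqrt3\,t$ as $t\to0$.

Lift this measure to $\mathbb R^3\subset\mathbb R^N$ and add unit masses at $e_4,\dots,e_N$. The result is isotropic and lies in the hyperplane $a'\cdot w=1$, where $a'=(0,0,\sqrt3,1,\dots,1)$ has length $\sqrt N$. After a rotation it is the lift of a centered isotropic measure $Z_t$ on $S^{n-1}$.

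The cones in (3) are products of the three-dimensional cones with an orthant, so both deficits are unchanged. For small $t$, the support of $Z_t$ contains two points at distance between $t$ and $2t$. Hence $d_H(Z_t)\ge t/2\ge c\max\{\delta_1,\delta_2\}$. Thus Theorem 2 is optimal in every dimension, up to the absolute constant.

**The linear bounds in Theorems 3 and 4.** Simplices containing the unit ball have volume at least $|T|$, and simplices inside it have volume at most $|\Delta|$. So the factor $1+C\delta$ in Theorems 3(a) and 4 can never be replaced by anything smaller than $e^\delta$.

Comparing the John or Löwner ellipsoids in $S\subset K\subset x+\lambda S$ gives $\delta\le n\log d_{BM}(K)$. Applied to $(Z_t)_\infty^*$ and $(Z_t)_\infty$, this shows that the linear order for $\eta$ in Theorems 3(c) and 4 is optimal.

The same bodies show that the linear order for $d_{\rm vol}$ is optimal. Fix $n$. In $(Z_t)_\infty^*$, a facet of the limiting simplex is replaced by two facets, each of size bounded below, meeting at an angle of order $t$. Any single hyperplane therefore leaves a symmetric difference of volume at least a constant times $t$ there. The body $(Z_t)_\infty$ has this feature if the planar measure is replaced as follows. Take $\frac12(Z_0+Z_0')$, where $Z_0$ is the measure of a regular simplex and $Z_0'$ is a small rotation of it. In the plane this gives the hexagon above, whose short sides prevent the argument from applying. So for Theorem 4 we use instead the body $\operatorname{conv}(\Delta\cup\{-(1/n+t)v_1\})$, where $v_1$ is a vertex of $\Delta$. It is in Löwner position, has $\delta$ of order $t$, and has one facet of $\Delta$ replaced by a pyramid of height $t$. Its distance $d_{\rm vol}$ is therefore of order $t$.

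**Theorem 3(b).** As in [4], truncate the corners of $T$. With $v_j$ the vertices of $\Delta$, put
$$K_t=\{x:-(n-Nt)\le x\cdot v_j\le1\text{ for all }j\}.$$
For small $t$ this body is in John position, and
$$|K_t|=(1-Nt^n)|T|,\qquad|\partial K_t|=\big(1-(n-1)t^{n-1}\big)|\partial T|.$$
Thus $\delta\sim Nt^n$ and $\varepsilon\sim n(n-1)t^{n-1}$.

We have $-K_t\subset(n-Nt)K_t$. For a simplex $S$, a translate of $\lambda S$ contains $-S$ only if $\lambda\ge n$. Hence $d_{BM}(K_t)\ge n/(n-Nt)$, and $\eta(K_t)\ge t$. For small $t$ this gives
$$\eta(K_t)\ge\tfrac12\,\delta^{1/n},\qquad\eta(K_t)\ge\tfrac13\,\varepsilon^{1/(n-1)}.$$
So both bounds on $\eta(K)$ in Theorem 3(b) are optimal up to an absolute factor.
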